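# Inferring topologies of delayed nonlinear networks via two-layer synchronization and a vanishing pinning probe

Claude

*Autonomous unpublished manuscript*

**Abstract.** Synchronization-based topology identification usually rests on a linear independence condition, which is hard to verify and breaks down when the network synchronizes. In this paper, that condition is replaced by an exact criterion for networks with coupling delay and nonidentical nonlinear nodes. Open-loop pulses, whose amplitude may tend to zero, are applied to a set of pinned nodes. The adaptive laws of the two-layer scheme identify the topology for all smooth node dynamics with bounded orbits if and only if the coupling matrix satisfies Kalman's rank condition and the pulses have infinite total energy. For almost all weights on a strongly connected graph, any single pinned node suffices. The same criterion holds when the node dynamics are unknown and each node is seen through one scalar sensor with persistent white noise. In that case the convergence rate has the optimal exponent, up to an arbitrarily small loss. Finally, the links that can be inferred in the presence of hidden nodes are characterized.

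## 1. Introduction

The small-world and scale-free models [1,2] drew wide attention to the way a network's wiring shapes its collective behavior. In many applications the wiring is unknown and must be inferred from the motion of the nodes.

A well-studied approach builds an auxiliary network and adapts its weights until it synchronizes with the unknown one [3,4]. Wang, Wu, Feng, Lu and Xu [5] developed this approach for two-layer networks with coupling delay, noisy control input and generalized synchronization. Their theorem assumes that the coupling signals satisfy a linear independence condition (LIC). This condition concerns the whole unknown orbit, and it is destroyed by synchronization inside the network [6]. Zhao et al. [7] showed that persistent excitation gives a sound convergence proof, but this is again an assumption on the orbit. The LIC is still assumed in recent extensions of the two-layer scheme [8].

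Later methods avoid the LIC by controlling the unknown network. In [9–12] every node receives an input designed from the known node dynamics, so that the network is forced into a sufficiently rich motion. Wang and Dimarogonas [13] reduce the actuation to a selected subset of nodes; see the account in [12], where the model has known node dynamics and no delay. Nonlinear acyclic networks with all nodes excited are treated in [14]. Exact conditions for partial excitation are available for linear networks with known node dynamics, where the topology is reconstructed from Markov parameters [15].

Several earlier ideas are used below. That a delay equation propagates and smooths discontinuities is classical [16]. Orlov, Belkoura, Richard and Dambrine [17] combined nonsmooth inputs with a controllability condition to identify linear delay systems. Zhang et al. [18] detected direct delayed links from discontinuities in noise-induced correlations. Excitation with decreasing amplitude comes from stochastic adaptive control [19].

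The starting point of this paper is that a positive delay separates the topology from the nonlinear node dynamics. After $k$ delays, the edge of a pulse reappears as a jump in the $(k+1)$-th derivative of the state. This jump is determined by the $k$-th power of the coupling matrix and does not depend on the node dynamics. Three results follow.

1. The laws of [5] converge almost surely and in mean square under Kalman's rank condition and infinite probe energy. Neither the LIC nor persistent excitation is needed, and the network may synchronize completely.
2. Under the same two conditions, the topology can be recovered with unknown node dynamics and nonvanishing measurement noise.
3. Both conditions are necessary for a guarantee covering all node dynamics. With measurement noise, they are necessary for every method.

To the best of my knowledge, no such criterion was available for nonlinear networks. Compared with [5], it requires a weak input to the drive layer, bounded orbits and smooth synchronization maps. The third result shows that the input cannot be omitted in general.

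Section 2 introduces the model and two lemmas. Section 3 contains the identification criteria, Section 4 gives analytical examples, and Section 5 concludes.

## 2. Preliminaries and network models

Throughout, $\|\cdot\|$ is the Euclidean norm or the induced matrix norm, $\otimes$ is the Kronecker product, and $b_q$ is the $q$-th unit vector of $\mathbb R^N$. The jump of a function $z$ at $u$ is $[z](u)=z(u+)-z(u-)$. The positive constants $C$ and $c$ may change from line to line. They do not depend on time or on the realization of the probe.

The drive layer is

$$\dot x_i(t)=f_i(t,x_i(t))+\sum_{j=1}^N a_{ij}Hx_j(t-\tau)+p_i(t)\beta,\qquad i=1,\dots,N, \tag{1}$$

with $x_i\in\mathbb R^m$ and a deterministic continuous history on $[-\tau,0]$. The delay $\tau>0$, the inner coupling matrix $H$ and the probing direction $\beta\in\mathbb R^m$ are known. The unknown matrix $A=(a_{ij})$ is an arbitrary real matrix. It is called diffusive if its rows sum to zero. For $p\equiv0$, (1) is the model of [5].

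Let $\mathcal P\subset\{1,\dots,N\}$ be a set of $r\ge1$ pinned nodes. Put $T=(2N+1)\tau$ and $t_n=nT$. Choose deterministic amplitudes $\epsilon_n\in[0,1]$, and let $q_0,q_1,\dots$ be independent and uniform on $\mathcal P\cup\{0\}$. The probe is

$$p_i(t)=\begin{cases}\epsilon_n\mathbf 1\{q_n=i\},& t_n\le t<t_{n+1}-\tau,\\ 0,& t_{n+1}-\tau\le t<t_{n+1}.\end{cases} \tag{2}$$

Thus at most one node is pulsed at a time, and $q_n=0$ means that no pulse is applied. The probe energy is measured by

$$\mathcal E_n=\sum_{s<n}\epsilon_s^2 .$$

With $B$ the matrix whose columns are $b_q$, $q\in\mathcal P$, the Kalman matrix is

$$K=(B,AB,\dots,A^{N-1}B).$$

All Brownian motions are defined with respect to a filtration $\{\mathcal F_t\}$. Each $q_n$ is $\mathcal F_{t_n}$-measurable and independent of $\mathcal G_n:=\mathcal F_{t_n-}$.

The first lemma is one half of Lévy's conditional Borel–Cantelli lemma.

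**Lemma 2.1.** *Let $0\le X_n\le C$ be $\mathcal G_{n+1}$-measurable. If $\sum X_n<\infty$ a.s., then $\sum E(X_n\mid\mathcal G_n)<\infty$ a.s.*

**Proof.** Let $\varrho$ be the first index at which the partial sum exceeds a level $S$. Then $E\sum_{n\le\varrho}E(X_n\mid\mathcal G_n)=E\sum_{n\le\varrho}X_n\le S+C$. Hence the series converges a.s. on $\{\varrho=\infty\}$. Let $S\to\infty$. ∎

The second lemma measures the jump of a derivative without differentiating the signal.

**Lemma 2.2.** *For integers $0\le\ell<L$ there is $\kappa\in C_c^\infty(-1,1)$ with the following property. Put $\kappa_h(u)=h^{-\ell-1}\kappa(u/h)$ for $0<h\le\tau$. If $z$ is $C^L$ on each of $[u_0-\tau,u_0]$ and $[u_0,u_0+\tau]$, then*

$$\Big\|\int\kappa_h(u-u_0)z(u)\,du-[z^{(\ell)}](u_0)\Big\|\le Ch^{L-\ell}\sup\|z^{(L)}\|.$$

**Proof.** Monomials are linearly independent on every interval. Hence there are $\kappa^+\in C_c^\infty(0,1)$ and $\kappa^-\in C_c^\infty(-1,0)$ whose moments of orders $0,\dots,L-1$ vanish, except that the moment of order $\ell$ equals $\ell!$. Take $\kappa=\kappa^+-\kappa^-$ and apply Taylor's formula on each side of $u_0$. ∎

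## 3. Results

Following [5], consider the response layer

$$dy_i=\big(g_i(t,y_i)+u_i\big)dt+\psi_i(t)\,dw_i,\qquad i=1,\dots,N, \tag{3}$$

where $y_i\in\mathbb R^{m'}$ and the $w_i$ are Brownian motions. For maps $\phi_i:\mathbb R^m\to\mathbb R^{m'}$, the generalized synchronization errors are $e_i=y_i-\phi_i(x_i)$. Define the $m'\times N$ matrices

$$\Phi_i(t)=D\phi_i(x_i(t))\,H\,\big(x_1(t-\tau),\dots,x_N(t-\tau)\big).$$

Let $\hat a_i\in\mathbb R^N$ estimate the $i$-th row $a_i$ of $A$. The controllers and updating laws are

$$u_i=D\phi_i(x_i)\big(f_i(t,x_i)+p_i\beta\big)-g_i(t,\phi_i(x_i))+\Phi_i\hat a_i-d_ie_i, \tag{4}$$

$$\dot{\hat a}_i=-\Delta_i\Phi_i^\top e_i,\qquad \dot d_i=\gamma_i\|e_i\|^2, \tag{5}$$

where $\Delta_i$ is a positive diagonal matrix and $\gamma_i>0$. Apart from the known term $p_i\beta$, these are the laws of [5]. With $\tilde a_i=\hat a_i-a_i$, one has

$$de_i=\big(g_i(t,y_i)-g_i(t,\phi_i(x_i))+\Phi_i\tilde a_i-d_ie_i\big)dt+\psi_i\,dw_i. \tag{6}$$

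The initial data are deterministic, with $e_i$ continuous on $[-\tau,0]$. The closed loop is assumed to have a local solution, as it does when $\psi_i$ is a locally Lipschitz function of the current and delayed errors.

**Assumption 3.1.** There is $R$ such that $\|x(t)\|\le R$ for all $t\ge-\tau$ and every realization of the probe. Each $f_i$ is $C^\infty$, and each of its derivatives, including order zero, is bounded on $\mathbb R_+\times\{\|x_i\|\le R\}$.

**Assumption 3.2.** Each $g_i(t,\cdot)$ is Lipschitz with constant $\alpha$, and there are $\mu,\nu\ge0$ such that
$$\operatorname{trace}(\psi_i^\top\psi_i)\le2\mu\|e_i(t)\|^2+2\nu\|e_i(t-\tau)\|^2 .$$

**Assumption 3.3.** Each $\phi_i$ is $C^\infty$, and $D\phi_i(v)H^k\beta\ne0$ for $\|v\|\le R$ and $1\le k\le N$.

Assumption 3.2 is taken from [5]. Assumption 3.3 involves only $H$ and the designer's choices. For $H=I$ it holds with the scalar map $\phi_i(v)=\beta^\top v$ for any $\beta\ne0$.

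Call the intervals $[l\tau,(l+1)\tau]$, $l\in\mathbb Z$, *cells*. Fix $n$ with $\epsilon_n>0$, and fix $q_0,\dots,q_{n-1}$. Write $x^q(u)$ for the state at time $t_n+u$ when $q_n=q$. For $q\in\mathcal P$ put

$$\xi^q=(x^q-x^0)/\epsilon_n .$$

**Lemma 3.1.** *Let Assumption 3.1 hold, and let $n\ge L\ge2N+1$ and $q\in\mathcal P$.*

*(a) On every cell of $[-\tau,2N\tau]$, the $C^L$ norms of $x^0$, $x^q$ and $\xi^q$ are bounded independently of $n$, $\epsilon_n$ and the earlier pulses.*

*(b) Let $0\le k\le2N-1$. Near $u=k\tau$, the functions $x^q$ and $\xi^q$ are $C^k$, and $x^0$ is $C^{k+1}$. Moreover,*

$$[\partial_u^{k+1}\xi^q](k\tau)=A^kb_q\otimes H^k\beta. \tag{7}$$

**Proof.** With $G=A\otimes H$, write (1) as $\dot x=F(t,x)+Gx(t-\tau)+p\otimes\beta$. The probe is constant inside each cell. Differentiating this equation shows, by induction on $L$, that $x$ has a uniformly bounded $C^L$ norm on all cells with $l\ge L-1$. This proves (a) for $x^0$ and $x^q$.

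The function $\xi^q$ vanishes for $u\le0$. On $(0,2N\tau)$ it solves

$$\dot\xi^q(u)=J(u)\xi^q(u)+G\xi^q(u-\tau)+b_q\otimes\beta, \tag{8}$$

where
$$J(u)=\int_0^1D_xF\big(t_n+u,\;x^0+v(x^q-x^0)\big)\,dv.$$
The matrix $J$ has uniformly bounded $C^L$ norms on the cells. Gronwall's inequality bounds $\xi^q$, and differentiating (8) cell by cell bounds its derivatives. This proves (a).

If $q_n=q$, the probe is constant for $0<u<2N\tau$. On this interval, whenever the delayed state is $C^{k-1}$, the state is $C^k$. Induction gives $x^q\in C^k((k-1)\tau,2N\tau)$. If $q_n=0$, the probe vanishes on the longer interval $(-\tau,T)$, so the same induction gives $x^0\in C^{k+1}((k-1)\tau,T)$. In particular, $J$ and $\xi^q$ are $C^k$ near $k\tau$.

By (8), $[\dot\xi^q](0)=b_q\otimes\beta$. For $k\ge1$, differentiate (8) $k$ times on both sides of $k\tau$. The term $\partial_u^k(J\xi^q)$ has no jump there, so

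$$[\partial_u^{k+1}\xi^q](k\tau)=G\,[\partial_u^{k}\xi^q]((k-1)\tau).$$

Iterating this identity gives (7). ∎

The right-hand side of (7) contains neither the node dynamics nor the orbit. This allows an algebraic condition to replace the LIC.

**Lemma 3.2.** *Let Assumptions 3.1 and 3.3 hold, and let $\operatorname{rank}K=N$. For each $i$ there are $\chi_1,\dots,\chi_N\in C_c^\infty(0,T)$ such that the matrices $\Lambda_{nk}=\int_0^T\chi_k(u)\Phi_i(t_n+u)\,du$ satisfy*

$$E\Big(\sum_{k=1}^N\|\Lambda_{nk}\theta\|^2\,\Big|\,\mathcal G_n\Big)\ge c\,\epsilon_n^2\|\theta\|^2 \tag{9}$$

*for all $n\ge2N+1$ and all $\mathcal G_n$-measurable $\theta\in\mathbb R^N$.*

**Proof.** One may assume $\epsilon_n>0$. Let a superscript $q$ indicate the value taken when $q_n=q$. For $q\in\mathcal P$ put $Q(u)=(\Phi_i^q-\Phi_i^0)(t_n+u)\,\theta/\epsilon_n$. Then

$$Q(u)=D\phi_i(x_i^q(u))H\sum_j\theta_j\xi_j^q(u-\tau)+W(u)H\sum_j\theta_jx_j^0(u-\tau),$$

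where
$$W=\int_0^1D^2\phi_i\big(x_i^0+v(x_i^q-x_i^0)\big)\,\xi_i^q\,dv.$$
By Lemma 3.1(a) with $L=2N+1$, the $C^L$ norm of $Q$ on each cell of $[0,2N\tau]$ is at most $C\|\theta\|$.

Let $1\le k\le N$. By Lemma 3.1(b), the factors $D\phi_i(x_i^q)$, $W$ and $x^0(\cdot-\tau)$ are $C^k$ near $k\tau$, while $\xi^q(\cdot-\tau)$ is $C^{k-1}$. Hence (7) gives

$$[\partial_u^kQ](k\tau)=(\theta^\top A^{k-1}b_q)\,D\phi_i(x_i^q(k\tau))H^k\beta .$$

By Assumption 3.3 and compactness, the last vector factor has norm at least some $c_0>0$. Take $\chi_k(u)=\kappa_h(u-k\tau)$ from Lemma 2.2, with $\ell=k$ and $h\le\min(1,\tau)$. Then

$$\|(\Lambda_{nk}^q-\Lambda_{nk}^0)\theta\|\ge\epsilon_n\big(c_0|\theta^\top A^{k-1}b_q|-Ch\|\theta\|\big).$$

The rank condition gives $\max_{k,q}|\theta^\top A^{k-1}b_q|\ge c_1\|\theta\|$ with $c_1>0$. Fix $h$ so that $Ch\le c_0c_1/2$. For a maximizing pair $(k,q)$,

$$\|\Lambda_{nk}^q\theta\|^2+\|\Lambda_{nk}^0\theta\|^2\ge\tfrac18(c_0c_1)^2\epsilon_n^2\|\theta\|^2 .$$

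Each of the events $q_n=q$ and $q_n=0$ has conditional probability $1/(r+1)$, which yields (9). ∎

The main result can now be stated.

**Theorem 3.1.** *Let Assumptions 3.1–3.3 hold, and suppose that*

$$\operatorname{rank}K=N,\qquad \sum_{n}\epsilon_n^2=\infty. \tag{10}$$

*Then, for all gains and initial data, the laws (4)–(5) give $\hat A(t)\to A$ and $e_i(t)\to0$, both almost surely and in mean square.*

*If the feedback gains are instead held at constants $d_i\ge\alpha+\mu+\nu+1$, the same conclusions hold, and*

$$E\big(\|e_i(t)\|^2+\|\tilde a_i(t)\|^2\big)\le Ce^{-c\mathcal E_n}\qquad(t\ge t_n). \tag{11}$$

*In particular, any constant amplitude $\epsilon_n=\epsilon>0$ gives exponential convergence.*

**Proof.** Fix $i$ and drop it from the notation.

*Step 1: dissipation.* Put $d^*=\alpha+\mu+\nu+1$ and

$$U=\tfrac12\|e\|^2+\tfrac12\tilde a^\top\Delta^{-1}\tilde a,\qquad V=U+\nu\int_{t-\tau}^t\|e(s)\|^2ds+\frac{(d-d^*)^2}{2\gamma}.$$

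For a constant gain, omit the last term. Itô's formula, (5), (6) and Assumption 3.2 give

$$dV\le-\|e\|^2dt+e^\top\psi\,dw. \tag{12}$$

Thus $V+\int_0^t\|e\|^2$ is a nonnegative local supermartingale. It follows that the solution is global, that $V$ converges a.s., and that $E\int_0^\infty\|e\|^2\le V(0)$. Consequently $d$ converges, the delay integral tends to zero, and $U$ has an a.s. limit $U_\infty$.

*Step 2: a summable quantity.* Put $I_n=\int_{t_n-\tau}^{t_{n+1}}\|e\|^2dt$, so that $\sum EI_n<\infty$. Since $\Phi$ is bounded, (5) gives

$$\|\tilde a(t)-\tilde a(t_n)\|^2\le CI_n\qquad(t_n\le t\le t_{n+1}). \tag{13}$$

Multiply (6) by $\chi_k(t-t_n)$ and integrate over $[t_n,t_{n+1}]$. After integration by parts, the left-hand side is $-\int\chi_k'e\,dt$. Solving for the term containing $\Phi$ and using (13), one obtains

$$X_n:=\sum_k\|\Lambda_{nk}\tilde a(t_n)\|^2\le C\big(1+\sup_td(t)^2\big)I_n+CZ_n, \tag{14}$$

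where $Z_n=\sum_k\|\int\chi_k(t-t_n)\psi\,dw\|^2$. Itô's isometry and Assumption 3.2 give $EZ_n\le CEI_n$. Therefore $\sum X_n<\infty$ a.s.

*Step 3: almost sure convergence.* The variables $X_n/(1+\|\tilde a(t_n)\|^2)$ are uniformly bounded, and $\tilde a(t_n)$ is $\mathcal G_n$-measurable. Lemmas 2.1 and 3.2 imply

$$\sum_n\epsilon_n^2\,\frac{\|\tilde a(t_n)\|^2}{1+\|\tilde a(t_n)\|^2}<\infty\quad\text{a.s.}$$

By (10), $\liminf_n\|\tilde a(t_n)\|=0$. Each interval $[t_n,t_{n+1}]$ contains a time at which $\|e\|^2\le I_n/T$. At that time, (13) gives $U\le C(I_n+\|\tilde a(t_n)\|^2)$. Since $I_n\to0$, it follows that $U_\infty=0$.

*Step 4: convergence in mean square.* Stop the process when $V$ first exceeds a fixed level. By (12) and the Burkholder–Davis–Gundy inequality, the stopped process satisfies

$$E\sup V\le V(0)+CE\Big[\sup\|e\|\Big(\int_0^\infty\operatorname{trace}\psi^\top\psi\,dt\Big)^{1/2}\Big]\le C+\tfrac12E\sup V .$$

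Letting the level tend to infinity gives $E\sup_tV<\infty$. Dominated convergence then gives $EU(t)\to0$.

*Step 5: the rate.* Let $d$ be constant and put $v_n=EV(t_n)$. By (12), $EV$ is nonincreasing and $EI_n\le v_{n-1}-v_{n+1}$. For $n\ge2N+1$, (9) and (14) give $\epsilon_n^2E\|\tilde a(t_n)\|^2\le CEI_n$. Moreover, by (13),

$$v_{n+1}\le\frac1T\int_{t_n}^{t_{n+1}}EV\,dt\le C\big(E\|\tilde a(t_n)\|^2+EI_n\big).$$

Hence $\epsilon_n^2v_{n+1}\le C(v_{n-1}-v_{n+1})$. Since $\epsilon_n\le1$, this gives $v_{n+1}\le e^{-c\epsilon_n^2}v_{n-1}$. Iterating the resulting inequality $v_{n+1}v_n\le e^{-c\epsilon_n^2}v_nv_{n-1}$ yields $v_n^2\le v_nv_{n-1}\le Ce^{-c\mathcal E_n}$, which proves (11). ∎

**Remark 3.1.** The probe uses no feedback and no model of the network. Only the pinned nodes are actuated, and the amplitude may decay as fast as $n^{-1/2}$. Nothing is assumed about whether the orbit is chaotic, periodic or synchronized.

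The controller (4) needs the functions $f_i$ and exact measurements of all states, and Assumption 3.2 makes the noise vanish together with the error. These requirements can be removed. Let $\mathcal O$ be a set of observed nodes, and replace (3) by the layer of scalar integrators

$$dz_i=\eta^\top x_i\,dt+\sigma\,dw_i,\qquad i\in\mathcal O, \tag{15}$$

with $\eta\in\mathbb R^m$, $\sigma\ge0$ and independent scalar Brownian motions $w_i$. Define the Markov parameters

$$M_k(A)=\big((A^k)_{iq}\big)_{i\in\mathcal O,\;q\in\mathcal P}.$$

The matrix $M_0$ is known.

Fix $0<\zeta<1/2$. Put $\vartheta=\zeta/(4N+1)$ and $h_s=\tau(1+\mathcal E_{s+1})^{-\vartheta}$, and choose an integer $L\ge2N+1/(2\vartheta)$. For $1\le k\le2N-1$, take $\kappa$ from Lemma 2.2 with $\ell=k+1$. For $i\in\mathcal O$ and $q\in\mathcal P$, define

$$Y_s=\frac{(r+1)\big(\mathbf 1\{q_s=q\}-\mathbf 1\{q_s=0\}\big)}{\eta^\top H^k\beta}\int\kappa_{h_s}(t-t_s-k\tau)\,dz_i(t),$$

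$$\hat M_k(n)_{iq}=\frac1{\mathcal E_n}\sum_{s<n}\epsilon_sY_s. \tag{16}$$

Put $\hat M_0=M_0$. These estimates use neither the $f_i$ nor $R$.

**Theorem 3.2.** *Let Assumption 3.1 hold, let $\eta^\top H^k\beta\ne0$ for $1\le k\le2N-1$, and let $\sum\epsilon_n^2=\infty$. Then, for $1\le k\le2N-1$,*

$$\hat M_k(n)-M_k(A)=o\big(\mathcal E_n^{-1/2+\zeta}\big)\quad\text{a.s.}$$

*If every node is observed and $\operatorname{rank}K=N$, then*

$$\hat A_n=(\hat M_1,\dots,\hat M_N)(\hat M_0,\dots,\hat M_{N-1})^\dagger$$

*converges to $A$ almost surely at the same rate. Here $\dagger$ denotes the Moore–Penrose inverse.*

**Proof.** Terms with $\epsilon_s=0$, and the finitely many terms with $s<L$, may be ignored. Put $S_s=1+\mathcal E_{s+1}$. The Brownian part of $Y_s$ has conditional mean zero. By Lemmas 2.2 and 3.1,

$$E(Y_s\mid\mathcal G_s)=\frac{\epsilon_s}{\eta^\top H^k\beta}\int\kappa_{h_s}(u-k\tau)\,\eta^\top\xi_i^q(u)\,du=\epsilon_s\big((A^k)_{iq}+O(h_s^{L-k-1})\big).$$

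The choice of $L$ gives $h_s^{L-k-1}\le CS_s^{-1/2}$. The total bias in (16) is therefore at most

$$C\mathcal E_n^{-1}\sum_{s<n}\epsilon_s^2S_s^{-1/2}=O(\mathcal E_n^{-1/2}).$$

The same two lemmas show that the drift part of $Y_s$ is bounded. Since $\int\kappa_h^2=Ch^{-2k-3}$ and $2k+3\le4N+1$, one has $EY_s^2\le CS_s^{\zeta}$. Hence the martingale

$$\sum_s\epsilon_sS_s^{-1/2-\zeta}\big(Y_s-E(Y_s\mid\mathcal G_s)\big)$$

has second moment at most $C\sum_s\epsilon_s^2S_s^{-1-\zeta}<\infty$, and it converges a.s. Kronecker's lemma gives

$$\sum_{s<n}\epsilon_s\big(Y_s-E(Y_s\mid\mathcal G_s)\big)=o(\mathcal E_n^{1/2+\zeta})\quad\text{a.s.},$$

which proves the first assertion.

If every node is observed, then $(M_0,\dots,M_{N-1})=K$ and $(M_1,\dots,M_N)=AK$. The map $K\mapsto K^\dagger$ is smooth at matrices of full row rank, where $KK^\dagger=I$. The second assertion follows. ∎

The next theorem shows that these conditions are sharp, even for known, identical, linear nodes.

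**Theorem 3.3.** *Let $f_i(t,x_i)=-\lambda x_i$ with $\lambda>\|H\|\max(\|A\|,\|A'\|)$, where $A\ne A'$. Assumption 3.1 then holds for both matrices. Let $\sigma>0$, and let $P_A$ and $P_{A'}$ be the laws of the data $(q_n)_n$, $(z_i)_{i\in\mathcal O}$ for a common initial history.*

*(a) Suppose that $\sum\epsilon_n^2<\infty$, or that $M_k(A)=M_k(A')$ for $0\le k\le2N-1$. Then $P_A$ and $P_{A'}$ are equivalent on the infinite time interval, so no estimator is consistent at both matrices. If $\operatorname{rank}K<N$, a matrix $A'\ne A$ with the same Markov parameters exists, even when all nodes are observed.*

*(b) For zero history and $\sum\epsilon_n^2=\infty$, every estimator using data up to time $t_n$ has error at least $c\,\mathcal E_n^{-1/2}$, with probability at least $1/4$, at some matrix within distance $O(\mathcal E_n^{-1/2})$ of $A$.*

*(c) If either condition in (10) fails, there are gains and initial data for which the laws (4)–(5) do not identify $A$, even without noise.*

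**Proof.** Consider $\dot x=-\lambda x+Gx(t-\tau)+v(t)$. Variation of constants and Young's convolution inequality give, in both $L^2(0,t)$ and $L^\infty(0,t)$,

$$\|x\|\le(\lambda-\|G\|)^{-1}\|v\|+C\sup_{[-\tau,0]}\|x\|. \tag{17}$$

In particular, Assumption 3.1 holds.

(a) Split the state into the free response to the history and the forced response to the probe. By (17), the free response belongs to $L^2(0,\infty)$. If $\sum\epsilon_n^2<\infty$, so does the forced response.

In general, the Laplace transform of the forced response is

$$\sum_{k\ge0}\frac{e^{-sk\tau}}{(s+\lambda)^{k+1}}\,A^k\hat p(s)\otimes H^k\beta. \tag{18}$$

Its blocks indexed by $\mathcal O$ depend on $A$ only through the matrices $M_k(A)$. By the Cayley–Hamilton theorem for $\operatorname{diag}(A,A')$, agreement of the first $2N$ Markov parameters implies agreement of all of them.

In both cases, therefore, the two drifts in (15) differ by a function in $L^2(0,\infty)$, for every realization of the probe. The Cameron–Martin theorem, applied conditionally on $(q_n)$, shows that the two laws are equivalent. Convergence in probability is preserved under an equivalent change of measure, so an estimator cannot have two different limits.

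If $\theta^\top K=0$ with $\theta\ne0$, then $A'=A+\delta b_1\theta^\top$ satisfies $A'^kB=A^kB$ for all $k$ and all $\delta$.

(b) The difference $x-x'$ satisfies the equation above with $v=((A-A')\otimes H)x'(t-\tau)$. Apply (17) first to $x'$ and then to $x-x'$. The Kullback–Leibler divergence of the data up to $t_n$ is then

$$\frac1{2\sigma^2}E\sum_{i\in\mathcal O}\int_0^{t_n}|\eta^\top(x_i-x_i')|^2dt\le C\|A-A'\|^2\mathcal E_n,$$

uniformly for $A'$ near $A$. Take $\|A-A'\|=2c\,\mathcal E_n^{-1/2}$ with $c$ small. Pinsker's inequality bounds the total variation distance by $1/2$. The two error probabilities therefore sum to at least $1/2$.

(c) Take $g_i=0$, $\psi_i=0$ and $e_i(0)=0$. If $\theta^\top K=0$ with $\theta\ne0$, choose zero history for the drive layer. By (18), $\sum_j\theta_jx_j\equiv0$, so $(e_i,\tilde a_i)\equiv(0,\theta)$ is a solution.

If $\sum\epsilon_n^2<\infty$, then (17) bounds $\|\Phi_i\|_{L^2}$ by a deterministic constant $D>0$. Take $\Delta_i=I$, $d_i(0)\ge2D^2$ and $\tilde a_i(0)\neq0$. From $\dot U=-d_i\|e_i\|^2$ one gets $\|e_i\|_{L^2}\le\|\tilde a_i(0)\|/(2D)$. Hence, for all $t$,

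$$\|\tilde a_i(t)-\tilde a_i(0)\|\le D\|e_i\|_{L^2}\le\tfrac12\|\tilde a_i(0)\|,$$

and $\tilde a_i$ stays away from zero. ∎

**Remark 3.2.** The last argument also shows that the LIC, read as linear independence of functions along the orbit, does not ensure convergence. Take no probe, $A=0$, $H=1$, $\phi_i(v)=v$, $x_1=e^{-t}$ and $x_2=e^{-2t}$. The signals are linearly independent on every interval, but they are square integrable, so identification fails for large $d_i(0)$. This agrees with the warning in [7] about invariance arguments for time-varying systems.

Theorems 3.2 and 3.3 also settle the case of hidden nodes and prior knowledge.

**Corollary 3.1.** *Let the hypotheses of the first part of Theorem 3.2 hold, and let $A$ be known to lie in a closed set $\mathcal A$. There is an estimator, independent of the node dynamics, with the following property. Its $(i,j)$ entry converges a.s. to $a_{ij}$ whenever all matrices in $\mathcal A$ with the same $M_0,\dots,M_{2N-1}$ as $A$ have the same $(i,j)$ entry. If some such matrix $A'$ has a different entry and $\sigma>0$, then no estimator of that entry is consistent at both $A$ and $A'$ for all node dynamics.*

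**Proof.** Take $\zeta=1/8$. Choose measurably a matrix of least norm in

$$\Big\{A'\in\mathcal A:\ \max_{k<2N}\|M_k(A')-\hat M_k(n)\|\le\mathcal E_n^{-1/4}\Big\},$$

and choose $0$ if this set is empty. By Theorem 3.2, the set contains $A$ for all large $n$. The estimates are therefore bounded, and each limit point lies in $\mathcal A$ and has the same Markov parameters as $A$. The converse follows from the equivalence of laws in Theorem 3.3(a). ∎

The rank condition has a simple meaning in terms of the graph. The generic statement below is known for consensus networks [20]; a short proof is included.

**Corollary 3.2.** *Let $A$ be diffusive on a given directed graph. If every node is reachable from $\mathcal P$, then $\operatorname{rank}K=N$ for Lebesgue-almost all link weights. Otherwise $\operatorname{rank}K<N$ for all weights. In particular, for almost all weights on a strongly connected graph, Theorems 3.1 and 3.2 apply with any single pinned node.*

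**Proof.** An unreachable node gives a zero row of $K$. If all nodes are reachable, it suffices to find one choice of weights for which the polynomial $\det KK^\top$ is nonzero.

Choose a spanning forest rooted at $\mathcal P$. Give the forest link into each non-root node $j$ a weight $\omega_j>0$, with all these weights distinct. Give all other links weight zero, and put $\omega_j=0$ for roots. If $\operatorname{rank}K<N$, the Hautus test gives $\theta\ne0$, vanishing on $\mathcal P$, and a scalar $\lambda$ such that

$$\lambda\theta_j=-\omega_j\theta_j+\sum_{l\text{ child of }j}\omega_l\theta_l\qquad\text{for all }j.$$

A node $j$ in the support of $\theta$ with no descendant in the support must satisfy $\lambda=-\omega_j$. There is thus exactly one such node, and the support lies on the path from a root to it. Let $l$ be the first node of the support on this path. It is not a root, and the equation at its parent reads $0=\omega_l\theta_l$, a contradiction. ∎

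**Remark 3.3.** Unlike the LIC, the rank condition can be tested from the data. When all nodes are observed, take $\zeta<1/4$ and count the singular values of $(\hat M_0,\dots,\hat M_{N-1})$ exceeding $\mathcal E_n^{-1/4}$. By Theorem 3.2, this count a.s. equals $\operatorname{rank}K$ for all large $n$.

## 4. Analytical examples

The following examples are verified by direct calculation. No simulations are reported.

**Example 4.1.** Consider the five-node test network of [5],

$$A=\rho\begin{pmatrix}0&0&0&0&0\\1&-2&1&0&0\\0&1&-1&0&0\\1&0&0&-1&0\\1&0&0&0&-1\end{pmatrix},\qquad\rho=0.1.$$

Take standard Lorenz nodes, $H=I$, $\beta=\eta=(1,0,0)^\top$, any $\tau>0$ and any probe of infinite energy. With $v^\circ=(0,0,38)^\top$, the Lorenz field satisfies

$$(v-v^\circ)^\top f(v)=-10v_1^2-v_2^2-\tfrac83v_3(v_3-38)\le C-\|v-v^\circ\|^2 .$$

For $X=x-\mathbf 1\otimes v^\circ$, it follows that

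$$\tfrac12\tfrac{d}{dt}\|X\|^2\le C-\|X\|^2+\|A\|\,\|X\|\,\|X(t-\tau)\|+\|X\|.$$

Since $\|A\|<1$, the norm of $X$ can never reach a sufficiently high level, so Assumption 3.1 holds. The map $\phi_i(v)=(2v_1,v_2,v_3^2/2)$ used in [5] satisfies Assumption 3.3.

For $\mathcal P=\{1\}$, the vectors $(A/\rho)^kb_1$, $k=0,\dots,3$, are

$$(1,0,0,0,0),\quad(0,1,0,1,1),\quad(0,-2,1,-1,-1),\quad(0,5,-3,1,1).$$

They span the invariant subspace $\{v_4=v_5\}$. Suppose all nodes are observed. A matrix $A'$ has the same Markov parameters as $A$ exactly when $(A'-A)K=0$. Corollary 3.1 therefore recovers the first three columns of $A$, which contain all five links, without using the Lorenz equations. With $\mathcal P=\{1,4\}$ the rank is five, and both theorems recover the whole matrix.

**Example 4.2.** Take scalar nodes $f_i(t,v)=-\lambda v-v^3+\cos t$, with $H=\beta=1$ and $\phi_i(v)=v$. Let $A$ be diffusive, with $\|A\|<\lambda$ and $\operatorname{rank}K=N\ge2$. Choose $\epsilon_n=(n+1)^{-1/4}$.

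If $s(t)$ is a solution of the isolated node equation, then $X=x-s\mathbf 1$ satisfies

$$D^+\|X\|\le-\lambda\|X\|+\|A\|\,\|X(t-\tau)\|+\|p(t)\|.$$

Thus $X$ is bounded and $\limsup\|X\|\le(\|A\|/\lambda)\limsup\|X\|$, so $X\to0$. The drive layer synchronizes completely, and persistent excitation fails. Nevertheless, Theorem 3.1 identifies $A$. With constant feedback gains, the mean square error is $O(e^{-c\sqrt t})$.

**Example 4.3.** The positive delay is essential. Take $H=\beta=1$, $\mathcal P=\{1\}$ and

$$A=\begin{pmatrix}0&0&0\\1&-1&0\\2&0&-2\end{pmatrix},\qquad f_1=-x_1,\quad f_2=-4x_2,\quad f_3=-3x_3 .$$

Here $\det K=-2$. The orbits are bounded for every $\tau>0$, so Theorems 3.1 and 3.2 apply.

For $\tau=0$, however, $\dot x_2=-5x_2+x_1$ and $\dot x_3=-5x_3+2x_1$. Starting from rest, $x_3\equiv2x_2$ under every input to node 1. Adding a multiple of $(0,2,-1)$ to any row of $A$ then leaves the motion unchanged. Without delay, the node dynamics can cancel the distinctions expressed by the rank condition.

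**Example 4.4.** In Example 4.3 of [5], the estimates for nodes directly influenced by hidden nodes oscillate and do not converge. Let $\mathcal P=\mathcal O$ be the subnetwork of interest. Then $M_1$ is exactly its coupling matrix. Under the hypotheses of the first part of Theorem 3.2, all of its rows are recovered, however the hidden nodes are attached. In addition, $M_2-M_1^2$ gives the total weights of the two-step paths through hidden nodes.

## 5. Conclusions

For delay-coupled networks with smooth nonlinear nodes and bounded orbits, the linear independence condition has been replaced by Kalman's rank condition together with infinite probe energy. These two conditions are necessary and sufficient for identification under all such node dynamics. They allow one pinned node and a vanishing probe, and they allow the network to synchronize. They remain sufficient when the node dynamics are unknown and the measurements contain persistent white noise. With hidden nodes, the information that can always be recovered is exactly the sequence of Markov parameters of the coupling matrix.

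The analysis assumes linear coupling, a known common delay and pulses with sharp edges. Because it uses derivative jumps of order up to $2N$, its constants may deteriorate rapidly with the network size, and no claim is made about finite-time performance on large networks. Sharp dependence on $N$ and the treatment of link-dependent delays are left for future work.
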